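\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sump}{\sideset{}{'}\sum}

\title[Yau's conjecture for random waves in small windows]{The probabilistic Yau conjecture\\ below the logarithmic scale}
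\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Riemannian random waves of frequency $\ell$ in spectral windows much shorter than $1/\log\ell$, the scale at which the known forms of Weyl's law on negatively curved manifolds stop. On every closed $n$-manifold with Anosov geodesic flow, the Gaussian superposition of \emph{any} $\ell^{n-1-o(1)}$ eigenfunctions with frequencies in $[\ell-1,\ell]$ converges locally to Berry's field (Theorem~\ref{thm:B}). If the metric is analytic, its nodal volume obeys the law of large numbers asked for by Stecconi and Todino (Theorem~\ref{thm:A}). This covers windows of length $\ell^{-o(1)}$ at almost every eigenvalue. On compact arithmetic surfaces we reach windows of length $\ell^{-\beta}$, for every $\beta<1/120$. The proofs rest on an $L^1$ form of the pointwise Weyl law that holds for arbitrary families of eigenfunctions (Theorem~\ref{thm:C}). In the Anosov case it comes from a large deviation bound for the geodesic flow that requires no regularity of the observable in the base variable (Theorem~\ref{thm:D}).
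\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Conventions and notation}

\begin{enumerate}[(i)]
\item $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge2$, with volume $V$ and distance $d$. We fix a real orthonormal basis $(\f_j)$ of $L^2(M)$ with $\Delta\f_j=-\lambda_j^2\f_j$ and $\lambda_j$ non-decreasing.
\item The frequency is $\ell\ge3$, and $h=1/\ell$. The symbol $\sum'_j$ denotes the sum over $\lambda_j\in[\ell-1,\ell]$. It has $O(\ell^{n-1})$ terms.
\item $G^t$ is the geodesic flow on $S^*M$, $m$ is the Liouville probability measure, and $\av a=\int a\,dm$. Functions on $M$ are also viewed as functions on $S^*M$.
\item For $b\colon M\to[-1,1]$ measurable and $0<r\le1$, we put $b_r=e^{r^2\Delta}b$. Then $|b_r|\le1$, $\|b_r\|_{C^k}\le C_kr^{-k}$, and $\int(b-b_r)f=O(r^2)$ for each fixed smooth $f$.
\item $s_k$ is the volume of the unit $k$-sphere, and $c_n=s_{n-1}/(s_n\sqrt n)$.
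\item Constants $c,C>0$ may change from line to line. They depend on $(M,g)$ and on the fixed operators and symbols under discussion. They never depend on $\ell$, on $b$, on the eigenbasis or on the weights introduced below.
\end{enumerate}

\section{Introduction}

\subsection{Yau's conjecture}
The \emph{nodal measure} of a function $f$ is $\LL_f(B)=\mathcal H^{n-1}(f^{-1}(0)\cap B)$. Yau conjectured that $\LL_{\f_j}(M)$ is comparable to $\lambda_j$. Donnelly and Fefferman \cite{DF} proved this for analytic metrics, and Logunov \cite{Log} proved the lower bound for smooth ones. Recent preprints \cite{OAI}, which we do not use, announce that for smooth metrics the upper bound holds on surfaces and can fail in higher dimension. On negatively curved manifolds, Berry's conjecture \cite{Berry} suggests the precise asymptotic $\LL_{\f_j}(M)\sim c_nV\lambda_j$.

\subsection{The probabilistic Yau conjecture}
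The Riemannian random wave of an interval $I$, introduced by Zelditch \cite{Zel09}, is
\[
\phi_I=\sum_{\lambda_j\in I}\gamma_j\f_j,\qquad \gamma_j\ \text{independent standard Gaussians}.
\]
Stecconi and Todino \cite{ST} ask whether $\LL_{\phi_I}(M)$, divided by $c_nV$ times the average frequency of $I$, tends to $1$ at high frequency. They also ask about its fluctuations. The shorter the interval, the closer this question is to the one about eigenfunctions. They obtain variance bounds for $I=[\ell-1,\ell]$ on manifolds without conjugate points, and point out that almost nothing is known for shrinking windows. Such windows are the subject of this paper.

\subsection{Models considered}
We allow arbitrary subsets of the spectrum, and weights.

\begin{definition}
A \emph{weight} at frequency $\ell$ is a family $w=(w_j)$ in $[0,1]$, not identically zero, with $w_j=0$ unless $\lambda_j\in[\ell-1,\ell]$. We set
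\[
\phi=\sum_j\sqrt{w_j}\,\gamma_j\f_j,\qquad N=\sum_jw_j,\qquad
\delta=\frac{1+\log_+(\ell^{n-1}/N)}{\log\ell},
\]
and call $\delta$ the \emph{deficit} of $w$. We write $\hat\phi=\sqrt{V/N}\,\phi$, $\LL=\LL_\phi$, and
\[
Y=\frac{\LL(M)}{c_nV\lambda(\phi)},\qquad\text{where}\quad
\lambda(\phi)^2=\frac1N\sum_jw_j\lambda_j^2 .
\]
\end{definition}

Note that $\lambda(\phi)\in[\ell-1,\ell]$, that $N\ge\ell^{n-1-\delta}$, and that $\delta\ge1/\log\ell$. When $w$ is the indicator of an interval $I$, we recover $\phi_I$, and $Y$ is the variable $Y_M(I)$ of \cite{ST}.

We consider two classes of manifolds. The first consists of those with Anosov geodesic flow, and contains all manifolds of negative sectional curvature. The second consists of \emph{arithmetic surfaces}, by which we mean $M=\Gamma\backslash\mathbb H$ with $\Gamma=\OO(1)/\{\pm1\}$ torsion free. Here $\OO$ is a maximal order in an indefinite quaternion division algebra over $\mathbb Q$, and $\OO(k)$ is its set of elements of reduced norm $k$. Discriminant $26$ gives an example.

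\begin{definition}
A sequence of weights with $\ell\to\infty$ is \emph{admissible} in either of the following cases.
\begin{enumerate}[leftmargin=3em]
\item[(An)] The geodesic flow is Anosov and $\delta\to0$.
\item[(Ar)] $M$ is an arithmetic surface, $(\f_j)$ is a Hecke eigenbasis, and $\limsup\delta<1/120$.
\end{enumerate}
\end{definition}

The law of $\phi_I$ does not depend on the eigenbasis. So for intervals the Hecke condition is no restriction.

\subsection{The difficulty of small windows}
The usual approach starts from uniform asymptotics for the covariance $\sum_{\lambda_j\in I}\f_j(x)\f_j(y)$. For $I=[\ell-\eta,\ell]$ the expected main term has size $\eta\ell^{n-1}$. The best remainder known in negative curvature is $O(\ell^{n-1}/\log\ell)$, by B\'erard \cite{Ber} and Keeler \cite{Kee}; see also \cite{CG}. Thus the approach needs $\eta\log\ell\to\infty$. For $\eta=o(1/\log\ell)$ it does not even show that $I$ contains an eigenvalue.

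Quantum ergodicity does apply to most short windows, but it gives only \emph{weak} convergence of the covariance as a function of the base point. The nodal density is a nonlinear function of that covariance. Oscillations at any scale between $h$ and $1$ can change it, and weak limits do not detect them.

\section{Main results}

\subsection{Related existing results}
Zelditch \cite{Zel09} computed the mean nodal volume for windows of length $1$. Canzani and Hanin \cite{CH} proved local universality and a variance bound for such windows, and the variance bound was improved in \cite{ST}. Gass \cite{Gass} proved an almost sure law of large numbers for growing windows. Keeler's theorem gives the local limit as long as $\eta\log\ell\to\infty$. We know of no earlier result on the local limit or the nodal volume asymptotics, for a fixed negatively curved metric, in shorter windows.

On the deterministic side, quantum ergodicity is known down to logarithmic spatial scales \cite{Han,HR}. The result closest to ours is due to Anantharaman and Rivi\`ere \cite{AR}. For a \emph{fixed smooth} observable, they show that only a polynomially small fraction of the eigenfunctions can deviate from the Liouville average by a given amount.

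\subsection{Main results at a glance}
Theorem~\ref{thm:A} is the law of large numbers for the nodal volume. Theorem~\ref{thm:B} is the convergence to Berry's field. Both are deduced from Theorem~\ref{thm:C}, a Weyl law in $L^1$ normalized by the actual number of eigenfunctions. Theorem~\ref{thm:D} is the dynamical input. We prove them in the reverse order.

\subsection{On the method}
Convergence in $L^1$ means convergence against all bounded functions $b$ on $M$, uniformly. We use the fact that averaging $b$ along geodesic segments smooths it. This is the velocity averaging principle of \cite{GLPS}. A quantum version of it, valid on every manifold, removes the part of $b$ below the scale $\ell^{-c}$.

About $\log\ell$ dyadic scales remain. The segments on which scale $2^{-k}$ matters form a set of measure $2^{-ck}$. Membership in this set is decided by a piece of orbit of length $O(k)$. Hence time spent in such sets has an exponential cost, at a rate independent of $k$. A covering argument in time then handles all scales together. The rate is converted into a power of $\ell$ by Egorov's theorem for times of order $\log\ell$, as in \cite{Zel94,AR}. A classical relative of this mechanism is the theorem of Ledrappier and Lindenstrauss \cite{LL}: on surfaces, flow-invariant measures of large dimension have absolutely continuous projections.

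On arithmetic surfaces we average over Hecke correspondences instead of time. This idea appears in \cite{BLL}, and we combine it with the amplifier of \cite{IS}. A much stronger quantum variance bound, for smooth observables on the modular surface, is due to Luo and Sarnak \cite{LS}.

\subsection{Theorem~\ref{thm:A}: the nodal volume}

\begin{mainthm}\label{thm:A}
The following hold along every admissible sequence.
\begin{enumerate}
\item $\PP\{Y\ge1-\e\}\to1$ for every $\e>0$.
\item Suppose in addition that
\begin{enumerate}[(a)]
\item $(M,g)$ is real analytic, or
\item there is $K$ such that $w_j\ge\ell^{-K}$ for all $\lambda_j\in[\ell-1,\ell]$.
\end{enumerate}
Then for every $\psi\in C(M)$,
\[
\E\left|\frac1{c_n\ell}\int_M\psi\,d\LL-\int_M\psi\,dx\right|\longrightarrow0 .
\]
In particular $\E|Y-1|\to0$. In case \textup{(a)}, also $\operatorname{Var}Y\to0$.
\end{enumerate}
\end{mainthm}

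Case (a) includes all hyperbolic manifolds. Case (b) covers smooth metrics as soon as the window has polynomially small tails in $[\ell-1,\ell]$, as a Lorentzian profile does.

In the Anosov case, for \emph{every} $\ell$ one may take the last $\ell^{n-1-o(1)}$ eigenfunctions in $[\ell-1,\ell]$. Windows of prescribed length might be nearly empty, but almost every eigenvalue ends a well populated one.

\begin{corollary}[Shrinking windows]\label{cor:windows}
Let $\eta\colon[0,\infty)\to(0,1]$. Assume that the geodesic flow is Anosov and $\eta(\ell)=\ell^{-o(1)}$, or that $M$ is an arithmetic surface and $\eta(\ell)=\ell^{-\beta}$ for large $\ell$, with $0\le\beta<1/120$. Then the windows $I_j=[\lambda_j-\eta(\lambda_j),\lambda_j]$ are admissible along a set of indices $j$ of density one. If $(M,g)$ is analytic, then $Y_M(I_j)\to1$ in $L^2$ along this set.
\end{corollary}

\begin{corollary}[Polynomial windows]\label{cor:poly}
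Let $(M,g)$ be analytic with Anosov geodesic flow, and let $\e>0$. There is $\delta_0>0$ such that, for large $\ell$, every interval $I\subset[\ell-1,\ell]$ containing at least $\ell^{n-1-\delta_0}$ frequencies satisfies $\E|Y_M(I)-1|\le\e$.
\end{corollary}

\subsection{Theorem~\ref{thm:B}: Berry's field}
Let $F$ be Berry's field, the centered Gaussian field on $\R^n$ with covariance $\fint_{S^{n-1}}e^{i(v-v')\cdot\xi}d\xi$. For an orthonormal frame $e\colon\R^n\to T_xM$, put
\[
\phi_e(v)=\hat\phi\big(\exp_x(h\,ev)\big),\qquad v\in\R^n .
\]

\begin{mainthm}\label{thm:B}
Let $\nu$ be a probability measure with bounded density on the orthonormal frame bundle. Let $\Psi\colon C^\infty(\R^n)\to\R$ be bounded, Borel, and almost surely continuous at $F$. Along every admissible sequence,
\[
\int\Psi(\phi_e)\,\nu(de)\longrightarrow\E\Psi(F)\qquad\text{in }L^2(\PP).
\]
\end{mainthm}

So a typical single realization of $\phi$, viewed from a random point, looks like $F$. This is the property that Berry's conjecture, as formulated in \cite{ABL,Ing}, predicts for eigenfunctions. No analyticity is needed here.

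\subsection{Theorem~\ref{thm:C}: a Weyl law for arbitrary families}
A \emph{rescaled operator} is $P=h^kP_0$, where $P_0$ is a fixed differential operator of order at most $k$ with smooth coefficients. Its \emph{symbol} $p$ is the principal symbol of order $k$ of $P_0$, restricted to $S^*M$. For instance, if $Z$ is a vector field, then $hZ$ has symbol $i\xi(Z)$. For rescaled operators $P,Q$ with symbols $p,q$, put
\[
e^w_{P,Q}(x)=\frac VN\sum_jw_j\,P\f_j(x)\overline{Q\f_j(x)},\qquad
e_{P,Q}(x)=\fint_{S_x^*M}p\,\bar q .
\]
These are the covariances of the derivatives of $\hat\phi$ and of Berry's field, respectively.

\begin{mainthm}\label{thm:C}
Let $P,Q$ be rescaled operators, and let $w$ be any weight, with deficit $\delta$.
\begin{enumerate}
\item If the geodesic flow is Anosov, then $\|e^w_{P,Q}-e_{P,Q}\|_{L^1(M)}\le C\delta^{1/74}$.
\item On an arithmetic surface with a Hecke eigenbasis,
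$\|e^w_{P,Q}-e_{P,Q}\|_{L^1(M)}\le C\ell^{(\delta-1/120)/2}$.
\end{enumerate}
\end{mainthm}

We have not optimized the exponents. Part (1) has a consequence for individual eigenfunctions.

\begin{corollary}\label{cor:borel}
Let the geodesic flow be Anosov. For every Borel set $B\subset M$, every $\ell$ and every $\e\in(0,1]$, at most $C\ell^{n-1-c\e^{74}}$ frequencies $\lambda_j\in[\ell-1,\ell]$ satisfy $|\int_B\f_j^2-\Vol(B)/V|>\e$. The constants do not depend on $B$ or $\e$.
\end{corollary}

\subsection{Theorem~\ref{thm:D}: large deviations without regularity}

\begin{mainthm}\label{thm:D}
Let the geodesic flow be Anosov and let $q\in C^\infty(S^*M)$ be real. There are $c,C>0$ such that, for all continuous $b\colon M\to[-1,1]$, all $T>0$ and all $\e\in(0,1]$, the function $a=bq$ satisfies
\[
m\left\{\Big|\frac1T\int_0^Ta\circ G^t\,dt-\av a\Big|>\e\right\}\le C\exp(-c\,\e^{37}T).
\]
\end{mainthm}

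For a fixed continuous observable, exponential decay is classical \cite{Kif}. The point here is that the constants do not depend on the modulus of continuity of $b$.

\subsection{Scope of the method and open problems}
Our results concern superpositions, and leave Berry's conjecture for single eigenfunctions open. We also obtain no rate for the variance and no central limit theorem in these windows. Two further questions remain.

\emph{(i)} For smooth metrics and sharp windows, we prove only the lower bound in Theorem~\ref{thm:A}. We cannot exclude a region of vanishing volume in which all the eigenfunctions of the window are extremely small and have a large nodal set.

\emph{(ii)} On a general Anosov manifold, the error in a window of length $\ell^{-\beta}$ is small with $\beta$, but we do not show that it tends to zero for fixed $\beta>0$.

\section{Preliminaries}
This section lists the standard results that we use.

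\subsection{Microlocal lifts}
Extend each $a\in C^\infty(S^*M)$ homogeneously of degree $0$, and cut it off near $|\xi|=1$. Let $\Op(a)$ be the semiclassical quantization of the result, and put $\mu_j(a)=\langle\Op(a)\f_j,\f_j\rangle$. Given $P,Q$, there is an integer $s\ge1$ such that, uniformly for $\lambda_j\in[\ell-1,\ell]$,
\begin{gather}
\mu_j(1)=1+O(h),\qquad|\mu_j(a)|\le C\|a\|_\infty+Ch^{1/2}\|a\|_{C^s},\label{M1}\\
\Big|\frac d{dt}\mu_j(a\circ G^t)\Big|\le Ch\|a\circ G^t\|_{C^s},\label{M2}\\
\int_Mb\,P\f_j\overline{Q\f_j}=\mu_j(b\,p\bar q)+O(h\|b\|_{C^s})\qquad(b\in C^\infty(M)),\label{M3}\\
\sump_j|\mu_j(a)|^2\le C\ell^{n-1}\big(\|a\|_{L^2(m)}^2+h\|a\|_{C^s}^2\big).\label{M4}
\end{gather}
The first three follow from the $L^2$ bound and the commutator and product formulas \cite[Chapters 4, 5, 14]{Zw}, together with $(h^2\Delta+1)\f_j=O_{L^2}(h)$. The last is the bound $|\mu_j(a)|\le\|\Op(a)\f_j\|$ followed by the local Weyl law for a smoothed unit window \cite{Zel94,SogH}. By elliptic regularity, rescaled operators are uniformly $L^2$-bounded on the span of the $\f_j$ with $\lambda_j\le\ell$.

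\subsection{The smoothed projector}
Fix $r_0>0$ with $4r_0$ less than the injectivity radius. Fix an even Schwartz function $\vartheta\ge0$, with $\vartheta\ge1$ on $[-1,1]$ and $\operatorname{supp}\hat\vartheta\subset(-r_0,r_0)$. Put
\[
\vartheta_j=\vartheta(\lambda_j-\ell)+\vartheta(\lambda_j+\ell),\qquad
k_{P,Q}(x,y)=\sum_j\vartheta_j\,P\f_j(x)\overline{Q\f_j(y)} .
\]
By finite propagation speed, $k_{P,Q}$ vanishes when $d=d(x,y)>r_0$. The Hadamard parametrix and stationary phase (\cite{SogH}, \cite[\S5.1]{SogF}) give a constant $c_\vartheta>0$ such that
\begin{equation}\label{W1}
|k_{P,Q}|\le C\ell^{n-1}(1+\ell d)^{-\frac{n-1}2},\qquad
k_{P,Q}(x,x)=c_\vartheta\ell^{n-1}\big(e_{P,Q}(x)+O(h)\big).
\end{equation}
For $d\ge h$ they also give
\begin{equation}\label{W2}
k_{P,Q}=\ell^{n-1}(\ell d)^{-\frac{n-1}2}\sum_\pm A_\pm e^{\pm i\ell d}+O(h^\infty),\qquad
|\nabla_{x,y}^kA_\pm|\le C_kd^{-k},
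\end{equation}
where the amplitudes depend on $\ell$ and are supported in $d\le2r_0$.

\subsection{Anosov flows}
Fix a Riemannian distance on $S^*M$. For a compact interval $J=[t_1,t_2]$, let $B_J(v,\e)$ be the set of $v'$ such that $G^tv'$ is within $\e$ of $G^tv$ for all $t\in J$. Let $\mathcal J_J(v)$ be the Jacobian of $G^{t_2-t_1}$ on the unstable space at $G^{t_1}v$. It is multiplicative under concatenation of intervals. If the flow is Anosov, there are $\e_1,\gamma>0$ with the following properties \cite{BR,FH}.
\begin{enumerate}[(H1)]
\item $C^{-1}\le m(B_J(v,\e))\,\mathcal J_J(v)\le C$ for $\e_1\le\e\le4\e_1$.
\item If $v'\in B_{[-\tau,\tau]}(v,\e_1)$, then $G^tv'$ is within $Ce^{-\gamma\tau}$ of $v$ for some $|t|\le1$.
\item If $v'\in B_{[0,\tau]}(v,\e_1)$, then $\big|\int_0^\tau(a(G^tv)-a(G^tv'))\,dt\big|\le C\|a\|_{C^1}$.
\end{enumerate}
Exponential mixing \cite{Liv} implies
\begin{enumerate}[(H1),start=4]
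\item $\big\|\tau^{-1}\int_0^\tau a\circ G^t\,dt-\av a\big\|_{L^2(m)}^2\le C\|a\|_{C^1}^2/\tau$.
\end{enumerate}

\subsection{Kac--Rice formula}
Let $f$ be a finite Gaussian combination of smooth functions, with standard deviation $\sigma>0$ on a neighborhood of a Borel set $B$. Then \cite{AW}
\begin{equation}\label{KR}
\E\LL_f(B)=\frac1{\sqrt{2\pi}}\int_B\E|\nabla(f/\sigma)|\,dx .
\end{equation}
For Berry's field, the right side is $c_n$ times the volume of $B$.

\section{Averaging lemmas}
In this section $M$ is arbitrary, $b\colon M\to[-1,1]$ is measurable, and $0<r\le1$.

\begin{lemma}\label{lem:kernel}
Let $k(x,y)$ be supported in $d\le2r_0$, with $|k|\le C_0d^{1-n}$ and $|\nabla_yk|\le C_0d^{-n}$. Then $f=b-b_r$ satisfies
\[
\Big|\iint k(x,y)f(x)f(y)\,dx\,dy\Big|\le CC_0r^{1/2}.
\]
\end{lemma}

\begin{proof}
Use a smooth cutoff in $d/r$ to split the operator with kernel $k$ as $\mathcal K_1+\mathcal K_2$, with kernels supported in $d\le2r$ and in $d\ge r$. Schur's test gives $\|\mathcal K_1\|\le CC_0r$ and $\|\nabla\mathcal K_2^*\|\le CC_0\log(2/r)$. Since $1-e^{-r^2\lambda^2}\le r\lambda$,
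\[
\|\mathcal K_2(1-e^{r^2\Delta})\|=\|(1-e^{r^2\Delta})\mathcal K_2^*\|\le r\|\nabla\mathcal K_2^*\|\le CC_0r^{1/2}.
\]
The claim follows by the Cauchy--Schwarz inequality.
\end{proof}

For real $\chi\in C_c^\infty(\R)$, write $\X_\chi a=\int\chi(t)\,a\circ G^t\,dt$.

\begin{lemma}[Classical averaging]\label{lem:classical}
For real $q\in C^\infty(S^*M)$, we have $\|\X_\chi(q(b-b_r))\|_{L^2(m)}^2\le Cr^{1/2}$.
\end{lemma}

\begin{proof}
By a partition of unity in $t$, we may assume that $\chi$ is supported in an interval of length $r_0$. Let $a=q(b-b_r)$ and $\chi_2(t)=\int\chi(u)\chi(u+t)\,du$. By invariance of $m$, the squared norm is
\[
2\int_0^{r_0}\chi_2(t)\int a(v)\,a(G^tv)\,dm(v)\,dt .
\]
Let $x$ and $y$ be the base points of $v$ and $G^tv$. For fixed $x$, the pairs $(t,v)$ are geodesic polar coordinates for $y$. The integral therefore has the form in Lemma~\ref{lem:kernel}, with $k$ equal to $d^{1-n}$ times a smooth function of $(t,v)$.
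\end{proof}

\begin{proposition}[Quantum averaging]\label{prop:quantum}
For $h\le r\le1$,
\[
\sump_j\Big|\int_M(b-b_r)\,P\f_j\overline{Q\f_j}\Big|^2\le C\ell^{n-1}r^{1/2}.
\]
\end{proposition}

\begin{proof}
Put $f=b-b_r$. Adding nonnegative terms, we bound the left side by
\[
\sum_{i,j}\vartheta_i\vartheta_j\Big|\int f\,P\f_j\overline{Q\f_i}\Big|^2
=\iint f(x)f(y)\,k_{P,P}(x,y)\overline{k_{Q,Q}(x,y)}\,dx\,dy .
\]
Divide the kernel by $\ell^{n-1}$. By \eqref{W1}, its part in $d\le2h$ has operator norm $O(h)$. By \eqref{W2}, the rest is
\[
d^{1-n}\big(B_0+B_+e^{2i\ell d}+B_-e^{-2i\ell d}\big)+O(h^\infty),
\]
where the amplitudes are supported in $h\le d\le2r_0$ and satisfy $|\nabla^kB|\le C_kd^{-k}$. Lemma~\ref{lem:kernel} bounds the contribution of $B_0$ by $Cr^{1/2}$.

Split the oscillating terms dyadically into pieces with $d\asymp t$, where $h\le t\le2r_0$. Localize each piece to boundedly overlapping balls of radius comparable to $t$, and rescale these to unit size. The phase becomes $\pm2\ell t$ times a distance function. Its derivatives are uniformly bounded on the support, and its mixed Hessian has rank $n-1\ge1$, uniformly. H\"ormander's $L^2$ estimate for oscillatory integrals \cite[\S2.1]{SogF}, applied in one pair of variables, bounds the norm of the piece by $Ct(\ell t)^{-1/2}$. The sum over dyadic $t$ is $O(h^{1/2})=O(r^{1/2})$.
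\end{proof}

\section{Proof of Theorem~\ref{thm:D}}

\subsection{Disjoint time intervals}
For a closed set $E\subset S^*M$, put $E^J=\bigcup_{v\in E}B_J(v,\e_1)$.

\begin{lemma}\label{lem:indep}
If $J_1,\dots,J_k$ have disjoint interiors and $E_1,\dots,E_k$ are closed, then
\[
m\Big(\bigcap_{i=1}^kE_i\Big)\le\prod_{i=1}^kC\,m(E_i^{J_i}).
\]
\end{lemma}

\begin{proof}
Fill the gaps between the intervals with at most $k-1$ further intervals, and take $E_i=S^*M$ for these. We may thus assume that the $J_i$ tile an interval $J$. Choose a maximal subset $\Lambda_i\subset E_i$ whose points are more than $2\e_1$ apart in the Bowen distance of $J_i$. The balls $B_{J_i}(v,2\e_1)$, $v\in\Lambda_i$, cover $E_i$. The balls $B_{J_i}(v,\e_1)$ are disjoint and lie in $E_i^{J_i}$.

Let $v_i\in\Lambda_i$, and suppose that $\bigcap_iB_{J_i}(v_i,2\e_1)$ contains a point $v$. This intersection then lies in $B_J(v,4\e_1)$. By (H1), its measure is at most
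\[
C\prod_i\mathcal J_{J_i}(v)^{-1}
\le\prod_iC\,m\big(B_{J_i}(v,\e_1)\big)
\le\prod_iC\,m\big(B_{J_i}(v_i,3\e_1)\big)
\le\prod_iC\,m\big(B_{J_i}(v_i,\e_1)\big).
\]
Now sum over all choices of the $v_i$.
\end{proof}

\subsection{The deviation estimate}
It suffices to bound the measure of deviations larger than $C_1\e$, for a fixed constant $C_1$ and all small $\e$. Let $k_0$ be the least integer with $2^{-k_0/16}\le\e$, and put $\tau=\lceil\e^{-36}\rceil$. The theorem is trivial for $T\le2\tau/\e$, after enlarging $C$. So assume that $T\ge\tau/\e$. We may take $T$ to be an integer, since rounding changes the average by $O(1/T)$. Put $a_0=q\,b_{2^{-k_0}}$. Then
\[
\|a_0\|_{C^1}\le C\e^{-16},\qquad|\av a-\av{a_0}|\le C\e .
\]

\smallskip
\noindent\textbf{(I) The smooth part.}
Let $Z=\tau^{-1}\int_0^\tau a_0\circ G^t\,dt-\av{a_0}$ and $E=\{|Z|\ge2\e\}$. By (H3), $|Z|\ge2\e-C\e^{20}\ge\e$ on $E^{[0,\tau]}$. By (H4), $\|Z\|_2^2\le C\e^4$. Hence $m(E^{[0,\tau]})\le C\e^2$.

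Let $L=\lfloor T/\tau\rfloor$. By Lemma~\ref{lem:indep}, the set of $v$ such that $G^{i\tau}v\in E$ for at least $\e L$ integers $0\le i<L$ has measure at most
\[
\sum_{k\ge\e L}\binom Lk(C\e^2)^k\le2^{-\e L}(1+2C\e^2)^L\le e^{-\e L/2}\le e^{-c\e^{37}T}.
\]
Outside this set, the average of $a_0$ over $[0,T]$ equals $\av{a_0}+O(\e)$.

\smallskip
\noindent\textbf{(II) One small scale.}
Choose $\chi\ge0$ in $C_c^\infty(\R)$ with $\sum_{t\in\mathbb Z}\chi(\cdot-t)=1$. For $k\ge k_0$, put
\[
D_k=\X_\chi\big(q\,(b_{2^{-k-1}}-b_{2^{-k}})\big),\qquad E_k=\{|D_k|\ge2^{-k/16}\}.
\]
The function $D_k$ is $C2^k$-Lipschitz. Its derivative along the flow has the same form, with $-\chi'$ in place of $\chi$. Lemma~\ref{lem:classical} and the Sobolev inequality in $t$ therefore give
\[
\int\sup_{|t|\le1}|D_k\circ G^t|^2\,dm\le C2^{-k/2}.
\]
Fix an integer $\kappa\ge1$ with $e^{-\gamma\kappa}\le1/4$, and let $J_k=[-\kappa k,\kappa k]$. By (H2), on $E_k^{J_k}$ we have
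\[
\sup_{|t|\le1}|D_k\circ G^t|\ge2^{-k/16}-C2^k4^{-k}\ge\tfrac12\,2^{-k/16},
\]
because $k_0$ is large. Chebyshev's inequality yields
\begin{equation}\label{eq:Ek}
m(E_k^{J_k})\le C2^{-3k/8}.
\end{equation}

\smallskip
\noindent\textbf{(III) All small scales together.}
Call an integer $0\le t<T$ \emph{bad} for $v$ if $G^tv\in E_k$ for some $k\ge k_0$. Attach to each bad time one such $k$, and the interval $t+J_k$. Suppose there are at least $\e T$ bad times. By Vitali's lemma, we can select disjoint intervals $t_i+J_{k_i}$ whose threefold dilates cover all of them. Then $7\kappa\sum_ik_i\ge\e T$.

Fix a family $(t_i,k_i)$ with these two properties. By Lemma~\ref{lem:indep} and \eqref{eq:Ek},
\[
m\Big(\bigcap_iG^{-t_i}E_{k_i}\Big)\le\prod_iC2^{-3k_i/8}\le2^{-\e T/(56\kappa)}\prod_iC2^{-k_i/4}.
\]
The $t_i$ are distinct. Summing over families, the set of $v$ with at least $\e T$ bad times has measure at most
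\[
2^{-\e T/(56\kappa)}\Big(1+\sum_{k\ge k_0}C2^{-k/4}\Big)^T
\le2^{-\e T/(56\kappa)}e^{C\e^4T}\le e^{-c\e T}.
\]

\smallskip
\noindent\textbf{(IV) Conclusion.}
Since $b$ is continuous, $\X_\chi(a-a_0)=\sum_{k\ge k_0}D_k$. This function is bounded by $2\|q\|_\infty$ everywhere, and by $C\e$ outside $\bigcup_kE_k$. By the choice of $\chi$,
\[
\frac1T\int_0^T(a-a_0)\circ G^t\,dt=\frac1T\sum_{t=0}^{T-1}\big(\X_\chi(a-a_0)\big)\circ G^t+O(1/T).
\]
This is $O(\e)$ at every point with fewer than $\e T$ bad times. Together with (I) and (III), this proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:C}}
By duality, it suffices to bound $\int b\,(e^w_{P,Q}-e_{P,Q})$ for measurable $b\colon M\to[-1,1]$. For any numbers $z_j$, the Cauchy--Schwarz inequality and $w_j\le1$ give
\begin{equation}\label{eq:CS}
\frac1N\sum_jw_j|z_j|\le\Big(\ell^{\delta-(n-1)}\sump_j|z_j|^2\Big)^{1/2}.
\end{equation}
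Hence, by Proposition~\ref{prop:quantum}, for $h\le r\le1$,
\begin{equation}\label{eq:reduce}
\Big|\int b\,(e^w_{P,Q}-e_{P,Q})\Big|
\le\frac VN\sum_jw_j\Big|\int b_rP\f_j\overline{Q\f_j}-\av{b_rp\bar q}\Big|+C(\ell^\delta r^{1/2})^{1/2}.
\end{equation}

\subsection{The Anosov case}
The $L^1$ norm in question is always $O(1)$, so we may assume that $\delta$ is small. Then $\ell$ is large, and every fixed negative power of $\ell$ is $O(\delta)$. Put
\[
r=\ell^{-c_0},\qquad T=c_0\log\ell,\qquad\e=\delta^{1/74}.
\]
Let $a$ be the real or imaginary part of $b_rp\bar q$. For $t\ge0$ we have $\|a\circ G^t\|_{C^s}\le Ce^{Ct}r^{-s}$. Fix $c_0\in(0,1)$ so small that this is at most $C\ell^{1/(16s)}$ for $t\le T$. We may assume $\delta\le c_0/4$, so the last term of \eqref{eq:reduce} is $O(\delta)$. By \eqref{M3}, it remains to show that
\begin{equation}\label{eq:goal}
\frac1N\sum_jw_j|\mu_j(a)-\av a|\le C\e .
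\end{equation}

Let $f=T^{-1}\int_0^Ta\circ G^t\,dt-\av a$. By \eqref{M1} and \eqref{M2}, $\mu_j(a)-\av a=\mu_j(f)+O(h^{1/2})$. Choose $\zeta\in C_c^\infty(\R)$ with $\zeta(t)=t$ on $[-1,1]$, and write
\[
f=f_1+f_2,\qquad f_1=\e\,\zeta(f/\e).
\]
Then $|f_1|\le C\e$, while $f_2$ is bounded and vanishes where $|f|\le\e$. Since $\e\ge1/\log\ell$, both functions have $C^s$ norm $O(\ell^{1/8})$. So \eqref{M1} gives $|\mu_j(f_1)|\le C\e$. By \eqref{eq:CS}, \eqref{M4} and Theorem~\ref{thm:D}, applied to $b_r$,
\[
\Big(\frac1N\sum_jw_j|\mu_j(f_2)|\Big)^2
\le C\ell^\delta\big(m\{|f|>\e\}+\ell^{-3/4}\big)
\le C\ell^{\delta-c\sqrt\delta}+C\ell^{\delta-3/4}.
\]
For small $\delta$, we have $\ell^{\delta-c\sqrt\delta}\le\exp(-c/(2\sqrt\delta))$, because $\log\ell\ge1/\delta$. The right side is therefore $O(\delta)$, and \eqref{eq:goal} follows.

\subsection{The arithmetic case}
For $k$ prime to the discriminant, the Hecke operator is
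\[
T_kf(z)=k^{-1/2}\sum_{\gamma\in\OO(1)\backslash\OO(k)}f(\gamma z).
\]
We recall its standard properties \cite{IS}. The sum has $\sum_{i\mid k}i$ terms, and the number of right cosets is the same. The $T_k$ are self-adjoint, commute with $\Delta$, and satisfy $T_kT_l=\sum_{i\mid(k,l)}T_{kl/i^2}$. Write $T_k\f_j=t_j(k)\f_j$. The same formula defines $T_k$ on $S^*M\simeq\Gamma\backslash\mathrm{PSL}_2(\R)$. By the Jacquet--Langlands correspondence and the known bounds towards the Ramanujan conjecture \cite{COU,KS},
\begin{equation}\label{eq:gap}
\|T_ka\|_{L^2(m)}\le Ck^{1/3}\|a\|_{L^2(m)}\qquad\text{if }\av a=0 .
\end{equation}

Take $r=h^{1/2}$, and put
\[
A=Q^*b_rP-\av{b_rp\bar q},\qquad a=b_rp\bar q-\av{b_rp\bar q}.
\]
In normal coordinates at any point, $A$ is a combination of the operators $(h\partial)^\alpha$ with bounded coefficients. Its symbol on $S^*M$ is $a+O(h^{1/2})$. By \eqref{eq:CS} and \eqref{eq:reduce}, part (2) of the theorem follows from the next proposition.

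\begin{proposition}\label{prop:hecke}
$\sum'_j|\langle A\f_j,\f_j\rangle|^2\le C\ell^{1-1/120}$.
\end{proposition}

\begin{proof}
\textbf{(I) Amplification.}
Let $L=\ell^{1/40}$ and let $\mathcal P$ be the set of primes in $[L,2L]$. For large $\ell$ they do not divide the discriminant, and $\#\mathcal P\ge L^{1/3}$. Let $\mathcal N$ consist of these primes and their squares, and put $\mathbf A=\sum_{k\in\mathcal N}T_kAT_k$. Then
\[
\langle\mathbf A\f_j,\f_j\rangle=\langle A\f_j,\f_j\rangle\sum_{k\in\mathcal N}t_j(k)^2 .
\]
For $k\in\mathcal P$, the relation $t_j(k^2)=t_j(k)^2-1$ gives $t_j(k)^2+t_j(k^2)^2\ge3/4$. Therefore
\begin{equation}\label{eq:amp}
c\,(\#\mathcal P)^2\sump_j|\langle A\f_j,\f_j\rangle|^2
\le\sum_j\vartheta_j\|\mathbf A\f_j\|^2=\sum_{k,l\in\mathcal N}\ \sum_{u,v}S(u,v).
\end{equation}
Here $u$ and $v$ range over the numbers $kl/i^2$ with $i\mid(k,l)$, and
\[
S(u,v)=\sum_j\vartheta_j\,t_j(u)\,\langle T_vA\f_j,A\f_j\rangle .
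\]
Note that $u,v\le(2L)^4$, and that each has at most two distinct prime factors. The corresponding numbers of cosets are thus at most $4u$ and $4v$.

\smallskip
\noindent\textbf{(II) Unfolding.}
By finite propagation speed, $\sum_j\vartheta_j\f_j(z')\f_j(z)=\sum_{\gamma\in\Gamma}\theta(\gamma z',z)$, where $\theta$ is a point-pair invariant on $\mathbb H$ supported in $d\le r_0$. Its rescaled derivatives obey \eqref{W1}. Lift $A$ to $\mathbb H$, and let $\bar A$ be the operator with conjugate coefficients. With $\mathcal F$ a compact fundamental domain,
\[
S(u,v)=\frac1{\sqrt{uv}}\sum_{\gamma'\in\OO(1)\backslash\OO(v)}\ \sum_{\gamma\in\OO(u)/\pm1}
\int_{\mathcal F}\Big[A_{z'}\bar A_z\,\theta(\gamma z',z)\Big]_{z'=\gamma'z}dz .
\]
We separate the terms according to whether $\sigma=\gamma\gamma'\in\OO(uv)$ is scalar.

\smallskip
\noindent\textbf{(III) Non-scalar terms.}
A term vanishes unless $d(\sigma z,z)\le r_0$ for some $z\in\mathcal F$. In that case $\sigma/\sqrt{uv}$ lies in a fixed compact subset of $\mathrm{SL}_2(\R)$. Since $\OO$ is a lattice of rank $4$, there are $O(v(uv)^2)$ such pairs $(\gamma,\gamma')$.

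A division algebra has no nonzero nilpotents. Hence the integer $(\operatorname{tr}\sigma)^2-4uv$ is nonzero when $\sigma$ is not scalar. The displacement formula reads
\[
4\sinh^2\frac{d(\sigma z,z)}2=\frac{|(\operatorname{tr}\sigma)^2-4uv|}{uv}\,R(z)^2 .
\]
Here $R$ is the $\cosh$ of the distance to the axis if $\sigma$ is hyperbolic, and the $\sinh$ of the distance to the fixed point if $\sigma$ is elliptic. In both cases $\int_{\mathcal F}R^{-1/2}\le C$. On the support of the integrand, $d(\sigma z,z)\ge c(uv)^{-1/2}R(z)$. By \eqref{W1}, each integral is then $O(\ell^{1/2}(uv)^{1/4})$. The total contribution to $S(u,v)$ is
\[
O\big(\ell^{1/2}\,v\,(uv)^{7/4}\big)=O(\ell^{1/2}L^{18}).
\]

\smallskip
\noindent\textbf{(IV) Scalar terms.}
Here $\gamma=\pm\sqrt{uv}\,\gamma'^{-1}$. The pair is determined by the left coset of $\gamma'$, and also by the right coset of $\gamma$. So there are at most $4\min(u,v)$ such terms. By \eqref{W1}, each integrand equals
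\[
c_\vartheta\,\ell\fint_{S_z^*\mathbb H}(a\circ\gamma')\,\bar a+O(\ell^{1/2}).
\]
Their contribution to $S(u,v)$ is therefore always $O(\ell)$.

If $k$ and $l$ are powers of different primes, then $u=v=kl\ge L^2$. In this case every $\gamma'$ occurs, paired with its quaternionic conjugate. By \eqref{eq:gap}, the contribution is
\[
c_\vartheta\,\ell\,V\,u^{-1/2}\langle T_ua,a\rangle_{L^2(m)}+O(\ell^{1/2})=O(\ell L^{-1/3}).
\]

Only $4\#\mathcal P$ pairs $(k,l)$ are powers of the same prime, and each pair gives at most nine choices of $(u,v)$. So \eqref{eq:amp} yields
\[
\sump_j|\langle A\f_j,\f_j\rangle|^2\le C\Big(\frac\ell{\#\mathcal P}+\ell L^{-1/3}+\ell^{1/2}L^{18}\Big)\le C\ell^{1-1/120}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}
Along an admissible sequence, $N\to\infty$, and Theorem~\ref{thm:C} gives
\begin{equation}\label{eq:L1}
\|e^w_{P,Q}-e_{P,Q}\|_{L^1}\to0\qquad\text{for all rescaled }P,Q .
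\end{equation}
Choose two frames $e,e'$ with law $\nu$, independently of each other and of $\phi$. We claim that $(\phi_e,\phi_{e'})$ converges in law to a pair of independent copies of $F$. By the continuous mapping theorem, the first two moments of $\int\Psi(\phi_e)\,d\nu$ then tend to $\E\Psi(F)$ and $(\E\Psi(F))^2$. This proves the theorem.

\smallskip
\noindent\textbf{(I) Tightness.}
For fixed $v$, the map $e\mapsto\exp_x(h\,ev)$ sends the uniform measure on frames to the normalized volume, by Liouville's theorem. Also $\E\|h^k\nabla^k\hat\phi\|_{L^2}^2\le C_k$. Hence $\phi_e$ is bounded in mean square in $H^k$ of every ball, for every $k$. By the Sobolev and Rellich theorems, its law is tight in $C^\infty(\R^n)$.

\smallskip
\noindent\textbf{(II) Limits are determined by their jets.}
We have $h^2\lamb\!_j^2=1+O(h)$ on the support of $w$, and the rescaled metrics tend to the flat one. Thus $(\Delta+1)\phi_e\to0$ in mean square on every ball. Any limit of $(\phi_e,\phi_{e'})$ is therefore a pair of solutions of the Helmholtz equation. Such solutions are entire, so the law of the limit is determined by the laws of its finite jets at $0$.

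\smallskip
\noindent\textbf{(III) The jets.}
Given $e$ and $e'$, the finite jets of $\phi_e$ and $\phi_{e'}$ at $0$ form a centered Gaussian vector. Its entries are linear combinations, with bounded frame-dependent coefficients, of the values of $P\hat\phi$ at the two base points, for finitely many rescaled operators $P$. By \eqref{eq:L1}, the two diagonal blocks of its covariance converge in probability to the numbers $\fint_{S^{n-1}}(i\xi)^\alpha\overline{(i\xi)^\beta}\,d\xi$. These are the covariances of the jet of $F$.

For the off-diagonal block, recall that $P$ and $Q$ are uniformly bounded on the span of the $\f_j$ involved. The Hilbert--Schmidt norm then gives
\[
\iint\Big|\frac VN\sum_jw_jP\f_j(x)\overline{Q\f_j(y)}\Big|^2dx\,dy\le\frac C{N^2}\sum_jw_j^2\le\frac CN\to0 .
\]
The conditional characteristic functions of the jets thus converge in probability to those of two independent copies of $F$. The claim follows by dominated convergence.\qed

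\section{Proof of Theorem~\ref{thm:A}}
By linearity we may assume $\psi>0$. Put $\rho(x)=\E\hat\phi(x)^2$.

\subsection{The lower bound}
Let $\mathbb B$ be the unit ball of $\R^n$ and $\Lambda(f)=\LL_f(\mathbb B)/|\mathbb B|$. Integrate $\psi(x)\LL(B(x,h))$ over $x\in M$, and use Fubini's theorem and rescaling. We get
\[
h\int\psi\,d\LL=(1+o(1))\,V\int\psi(x)\Lambda(\phi_e)\,de .
\]
Here $de$ is the uniform probability measure on frames, $x$ is the base point of $e$, and the $o(1)$ is bounded deterministically.

Almost surely, $0$ is a regular value of $F$ and of its restriction to $\partial\mathbb B$. So $\Lambda$ is almost surely continuous at $F$. Also $\E\Lambda(F)=c_n$. Apply Theorem~\ref{thm:B} to $\min(\Lambda,L)$, with $\nu$ proportional to $\psi\,de$, and let $L\to\infty$. This gives
\begin{equation}\label{eq:lower}
\E\Big(c_n\int\psi\,dx-h\int\psi\,d\LL\Big)_+\to0,
\end{equation}
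which proves part (1).

\subsection{Nodal volume in a ball}
For the upper bound, we need to control the nodal volume where the covariance is not close to Berry's.

\begin{lemma}\label{lem:ball}
Assume \textup{(a)} or \textup{(b)}. There is $r_1>0$ such that the following holds for large $\ell$. Suppose that $h\le r\le r_1$, that $\fint_{B(x,t)}\rho\le2$ for all $t\ge r$, and that $\rho(x_0)\ge1/2$ for some $x_0\in B(x,r)$. Then $\E\LL(B(x,r))\le C\ell r^n$.
\end{lemma}

\begin{proof}
Work in a chart of a fixed finite atlas, analytic in case (a). Let $\Omega\subset\mathbb C^n$ be the ball of center $x$ and radius $C_1r$, with $C_1$ a large constant. Let $\Omega'$ be its double. We use the zero count of Donnelly and Fefferman \cite[\S6]{DF}: if $f$ is holomorphic on $\Omega'$ and real at real points, then
\[
\LL_f(B(x,r))\le Cr^{n-1}\Big(1+\log\frac{\sup_\Omega|f|}{|f(x_0)|}\Big).
\]
Suppose that $f$ is moreover centered Gaussian, with
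\begin{equation}\label{eq:growth}
\E f(x_0)^2\ge\tfrac14,\qquad\sup_{z\in\Omega'}\E|f(z)|^2\le Ce^{C\ell r}.
\end{equation}
Subharmonicity gives $\sup_\Omega|f|^2\le C\fint_{\Omega'}|f|^2$. By Jensen's inequality, $\E\log\sup_\Omega|f|\le C\ell r$. Since $\E\log|f(x_0)|\ge-C$, we obtain $\E\LL_f(B(x,r))\le C\ell r^n$.

\emph{Case} (a). The function $e^{\lambda_jt}\f_j$ is harmonic on $M\times\R$. The interior analyticity estimate at scale $r$ (see \cite[\S7]{DF}, \cite{Lin}) shows that $\f_j$ extends holomorphically to $\Omega'$, with
\[
\sup_{\Omega'}|\f_j|^2\le Ce^{C\ell r}\fint_{B(x,Cr)}\f_j^2 .
\]
Multiply by $Vw_j/N$ and sum over $j$. This shows that $f=\hat\phi$ satisfies \eqref{eq:growth}.

\emph{Case} (b). An Anosov manifold has no conjugate points \cite{Kli}. So $\sum'_j\f_j(y)^2\ge c\ell^{n-1}$ for all $y$ and large $\ell$, by \cite{Ber,Kee}. Hence $\rho\ge c\ell^{-K}$ everywhere.

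Let $\chi$ be a cutoff in the chart, equal to $1$ on a neighborhood of $x$ of fixed size. Let $\beta$ be real and even, with $\hat\beta\in C_c^\infty(\R^n)$ equal to $1$ on a large ball. Put $\beta_h=h^{-n}\beta(\cdot/h)$, and define the entire function $f=\beta_h*(\chi\hat\phi)$. By ellipticity, $\beta_h*(\chi\f_j)-\chi\f_j=O(h^\infty)$ in $C^1$. Since $\rho\ge c\ell^{-K}$, formula \eqref{KR} shows that $\E\LL(B(x,r))$ and $\E\LL_f(B(x,r))$ differ by $O(h^\infty)$. Also $\E f(x_0)^2\ge1/4$.

Finally, $|\beta(z)|\le Ce^{C|\operatorname{Im}z|}(1+|\operatorname{Re}z|)^{-n-1}$. For $z\in\Omega'$, the Cauchy--Schwarz inequality gives
\[
\E|f(z)|^2\le Ce^{C\ell r}\int\frac{h^{-n}\,\chi(y)^2\rho(y)}{(1+\ell|y-\operatorname{Re}z|)^{n+1}}\,dy\le Ce^{C\ell r}(\ell r)^n .
\]
In the last step we used the hypothesis on $\rho$ on dyadic dilates of $B(x,r)$. So \eqref{eq:growth} holds.
\end{proof}

\subsection{The upper bound}
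\textbf{(I) The good set.}
For a real vector field $Z$,
\[
hZe^w_{P,Q}=e^w_{hZP,Q}+e^w_{P,hZQ},\qquad e_{hZP,Q}+e_{P,hZQ}=0 .
\]
By induction and \eqref{eq:L1}, all rescaled derivatives of $e^w_{P,Q}-e_{P,Q}$ tend to $0$ in $L^1$. The embedding $W^{n,1}\subset L^\infty$ on balls of radius comparable to $h$ gives
\[
\int_M\sup_{B(x,h)}|e^w_{P,Q}-e_{P,Q}|\,dx\to0 .
\]
Fix a small $\e>0$. Let $\mathcal G$ be the set of $x$ such that, throughout $B(x,h)$, the covariance of $(\hat\phi,h\nabla\hat\phi)$ is within $\e$ of $\operatorname{diag}(1,\frac1n\mathrm{Id})$. Then $\Vol(M\setminus\mathcal G)\to0$. On $U=\bigcup_{x\in\mathcal G}B(x,h)$, the density in \eqref{KR} equals $c_n\ell(1+O(\e))$.

\smallskip
\noindent\textbf{(II) The remaining set.}
Let $\omega=\mathbf 1_{M\setminus\mathcal G}+|\rho-1|$, so that $\|\omega\|_{L^1}\to0$. If $x\notin U$, then $B(x,h)$ misses $\mathcal G$, and $\fint_{B(x,h)}\omega\ge1$. Let $r(x)$ be the largest radius for which the average of $\omega$ over $B(x,r(x))$ is at least $1/4$. Then
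\[
h\le r(x)\le C\|\omega\|_{L^1}^{1/n}\to0 .
\]
On every larger concentric ball, $\rho$ has average at most $2$ and exceeds $1/2$ somewhere. By Vitali's lemma there are disjoint balls $B(x_i,r(x_i))$ whose fivefold dilates cover $M\setminus U$. Lemma~\ref{lem:ball} applies to these dilates, so
\[
\E\LL(M\setminus U)\le C\ell\sum_ir(x_i)^n\le C\ell\sum_i\int_{B(x_i,r(x_i))}\omega\le C\ell\|\omega\|_{L^1}=o(\ell).
\]

\smallskip
\noindent\textbf{(III) Conclusion.}
Letting $\e\to0$ gives $\limsup\E\,h\int\psi\,d\LL\le c_n\int\psi\,dx$. Together with \eqref{eq:lower}, this proves convergence in $L^1$. In case (a), every nonzero combination of eigenfunctions of frequency at most $\ell$ has nodal volume at most $C\ell$ \cite{JL}. So $Y$ is uniformly bounded, and $Y\to1$ in $L^2$.\qed

\appendix
\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:windows}]
For a large integer $k$, let $\eta_k=\inf_{[k,k+1]}\eta$. Cut $[k,k+1)$ into $\lceil1/\eta_k\rceil$ intervals of length at most $\eta_k$. In each, discard the first $\lfloor\eta_kk^{n-1}/\log k\rfloor$ indices, or all of them if there are fewer. This discards at most $2k^{n-1}/\log k$ indices for each $k$, hence a set of density zero by Weyl's law.

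For a remaining index $j$, the window $I_j$ contains at least $\eta_kk^{n-1}/\log k$ frequencies. Its deficit at $\ell=\lambda_j$ is $o(1)$ in the first case, and at most $\beta+o(1)$ in the second. Theorem~\ref{thm:A} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Otherwise there is a sequence of windows with $\ell\to\infty$, $\delta\to0$ and $\E|Y-1|>\e$. This contradicts Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borel}]
Treat the two signs of the deviation separately. Let $w$ be the indicator of the indices with the chosen sign, if there are any. Theorem~\ref{thm:C} with $P=Q=1$ gives $\e\le C\delta^{1/74}$, so $\delta\ge c\e^{74}$. The definition of $\delta$ and the bound $N\le C\ell^{n-1}$ give $N\le C\ell^{n-1-\delta}$, and the claim follows.
\end{proof}

\end{document}
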